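\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\hR}{{\hat{\mathbf{R}}}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\len}{\mathtt{l}}
\newcommand{\ind}{\mathtt{i}}
\newcommand{\ton}{\theta^{on}_\lambda}
\newcommand{\tout}{\theta^{out}_\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
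\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gl}{gl}

\begin{document}

\title[Powers of primitive ideals]{Powers of primitive ideals and\\
the cell subcategories of category~$\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that primitive ideals in the quotient of $U(\fsl_n)$ by the trivial
central character are almost never idempotent: for a proportion of them which
tends to one, the number of distinct powers tends to infinity with $n$. This
disproves a conjecture of K{\aa}hrstr\"om and Mazorchuk on the dominant
projective module in the subcategory of $\cO$ attached to a right cell. We also
answer a question of Coulembier and Mazorchuk, by showing that injective modules
in such a subcategory can have infinite projective dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

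Consider a complex semisimple Lie algebra $\fg$, with Weyl group $W$, and the
principal block $\cO_0$ of its BGG category $\cO$. Each Kazhdan-Lusztig right
cell $\RR\subset W$ determines a Serre subcategory $\cO_0^\hR$ of $\cO_0$,
generated by the simple modules $L(x)$ with $x\le_R\RR$. Mazorchuk and Stroppel
introduced these categories in \cite{MS1} in order to categorify cell modules.
We call $\RR$ {\em parabolic} if it contains $w_0^Jw_0$, where $w_0$ and $w_0^J$
are the longest elements of $W$ and of a parabolic subgroup $W_J$. In that case
$\cO_0^\hR$ is the principal block of a parabolic category $\cO$.

Homological invariants of parabolic category $\cO$ were studied by Coulembier
and Mazorchuk in \cite{CoM}. A basic ingredient of their work is the theorem of
Irving, see \cite{Ir}, that socles of projective modules only involve simple
modules from the cell $\RR$ itself. For arbitrary cells much less is known. An
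example for $\fsl_4$ in \cite[Section~4.2]{CoM} has infinite global dimension,
although its injective modules have finite projective dimension. Question~(IV)
of \cite{CoM} asks whether the latter property always holds, and what the
finitistic dimension of $\cO_0^\hR$ is.

The expected extension of Irving's theorem to all cells was formulated by
K{\aa}hrstr\"om and Mazorchuk in their work on Kostant's problem. Let
$\fg=\fsl_n$, let $d$ be the involution in $\RR$, and let $D^\hR$ be the image
of the non-zero map, unique up to scalar, from the dominant Verma module to
$\theta_dL(d)$. This image has simple socle $L(d)$. Conjecture~2 of \cite{KaM}
asserts that it is the projective cover of the trivial module in $\cO_0^\hR$:
\begin{equation}\label{eqconj}
D^\hR\;=\;P^\hR(e).
\end{equation}
More recently, \eqref{eqconj} has been quoted as an established fact, see
\cite[Section~4]{Ma} and \cite[Subsection~3.2]{KoM}.

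Equation~\eqref{eqconj} is really a statement about enveloping algebras. Let
$U_0$ be the quotient of $U(\fg)$ by the kernel of the trivial central
character. Right cells are in bijection with primitive ideals $\cI$ of $U_0$,
and we will see that \eqref{eqconj} is equivalent to $\cI^2=\cI$. In other
words, it says that $U_0/\cI$-modules are closed under extensions among
$U_0$-modules. For the augmentation ideal, this is the vanishing of
self-extensions of the trivial module.

Our main result is that this fails, and that the failure is typical. The first
example, in Theorem~\ref{thmex}, is
\begin{displaymath}
\cI^2\neq\cI\qquad\text{for}\quad \fg=\fsl_9\quad\text{and}\quad
\cI=\Ann_{U_0}L(s_2s_3s_2s_5s_6s_5).
\end{displaymath}
There are also examples in types $B_3$ and $C_3$, and none of them needs a
computer. In Theorem~\ref{thmmain} we deduce that, for $\fsl_n$, some primitive
ideal has more than $n/9$ distinct powers, and that almost all primitive ideals
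satisfy
\begin{displaymath}
\cI\supsetneq\cI^2\supsetneq\dots\supsetneq\cI^{k+1},\qquad\text{with}\quad
k=\left\lfloor\frac{\log n}{324\log\log n}\right\rfloor.
\end{displaymath}
In particular, \eqref{eqconj} has counterexamples for every $n\ge 9$, and the
proportion of cells for which it holds tends to zero. The criterion for
Kostant's problem in \cite[Theorem~1]{KaM} is phrased in terms of $D^\hR$ and is
not affected.

Our second result, Theorem~\ref{thmgor}, gives a negative answer to the question
of \cite{CoM} on injective modules, for every $\fsl_n$ with $n\ge5$. It also
shows that the finitistic dimension of $\cO_0^\hR$ is not determined by the
two-sided cell of $\RR$. The following table compares the two situations for
$\fsl_n$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & parabolic cells & arbitrary cells\\ \hline
socle of $P^\hR(e)$ & $L(d)$ & almost never $L(d)$\\ \hline
number of powers of $\cI$ & $1$ & almost always large\\ \hline
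$\pd I^\hR(e)$ & $2\len(w_0)-2\len(w_0^J)$ & can be infinite\\ \hline
finitistic dimension & $2\len(w_0)-2\len(w_0^J)$ & can be $3$, for all $n\ge4$\\ \hline
\end{tabular}
\end{center}
We do not obtain a formula for the finitistic dimension of an arbitrary cell, so
that part of Question~(IV) remains open. We also do not decide whether
\eqref{eqconj} holds for all $n\le8$.

Section~\ref{secprel} recalls the facts we use. Section~\ref{secindex} relates
powers of primitive ideals to the categories $\cO_0^\hR$ and gives a criterion
for $\cI^2\neq\cI$, based on graded lengths in singular blocks. The criterion is
applied in Section~\ref{secex}. Section~\ref{seclevi} transfers the examples
from Levi subalgebras and proves the asymptotic result. Injective modules are
treated in Section~\ref{secgor}, and Section~\ref{secopen} lists some remaining
problems.

\section{Preliminaries}\label{secprel}

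\subsection{Kazhdan-Lusztig combinatorics}\label{prelKL}

Let $S$ be the set of simple reflections, $\len$ the length function and $\le$
the Bruhat order. We write the Kazhdan-Lusztig basis as
$\underline{H}_y=\sum_{x\le y}h_{x,y}H_x$, normalised such that
$\underline{H}_s=H_s+v$ for $s\in S$. For $x<y$, the polynomial $h_{x,y}$ lies
in $v\mathbb{Z}[v]$ and has degree $\len(y)-\len(x)$. Its coefficient of $v$ is
denoted by $\mu(x,y)=\mu(y,x)$. For equal or incomparable elements, $\mu$ is
zero. The preorders $\le_L$ and $\le_R$ have $e$ as their minimum, and $\aaa$ is
Lusztig's function. The following facts can be found in \cite{KL,Lu,BB}.
\begin{enumerate}[(K1)]
\item If $x<z$, $sx>x$, $sz<z$ and $\mu(x,z)\ne0$, for some $s\in S$, then
$z=sx$. The same holds with $s$ acting on the right.
\item We have $x\le_Rxy$ whenever $\len(xy)=\len(x)+\len(y)$. The map
$x\mapsto xw_0$ reverses $\le_R$. A relation $x\le_Ry$ in a parabolic subgroup
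also holds in $W$.
\item The function $\aaa$ increases weakly along $\le_L$ and $\le_R$. We have
$h_{e,x}\in v^{\aaa(x)}\mathbb{Z}[v]$ and $\aaa(w_0^J)=\len(w_0^J)$. Elements
$x\neq e$ with a unique reduced expression have $\aaa(x)=1$.
\item Write $x\in S_n$ as the word $x(1)x(2)\cdots x(n)$. The right cell of $x$
is determined by its Robinson-Schensted insertion tableau. If the rows of this
tableau have lengths $\nu_1\ge\nu_2\ge\cdots$, then
$\aaa(x)=\sum_i(i-1)\nu_i$.
\end{enumerate}

\subsection{Category $\cO$ and projective functors}\label{prelO}

We refer to \cite{Hu} for category $\cO$. By $L(x)$, $\Delta(x)$ and $P(x)$ we
denote the simple, Verma and indecomposable projective modules attached to the
weight $x\cdot0$. Blocks of $\cO$ carry their Koszul grading, see \cite{BGS},
and projective functors have graded lifts, see \cite{St}. The graded
multiplicities $[\Delta(x):L(y)]$ and $(P(y):\Delta(x))$ both equal $h_{x,y}$,
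and $\dim\Ext^1_\cO(L(x),L(y))=\mu(x,y)$. The graded length $\gl M$ is the
difference between the highest and the lowest degree of $M$.

Let $\theta_x$ be the indecomposable projective functor with
$\theta_x\Delta(e)\cong P(x)$, see \cite{BG}. It is biadjoint to
$\theta_{x^{-1}}$. We have $x\le_Ry$ if and only if $L(x)$ is a subquotient of
$\theta L(y)$ for some projective functor $\theta$. Furthermore,
\begin{equation}\label{eqkill}
\theta_{x^{-1}}L(y)\neq0\quad\Leftrightarrow\quad x\le_Ly,
\end{equation}
see \cite[Lemmata~12 and~13]{MM} for both statements. In particular,
$\theta_sL(y)\neq0$ if and only if $ys<y$. By adjunction, the graded
multiplicity of $L(z)$ in $\theta_xL(w)$ is the coefficient of
$\underline{H}_w$ in $\underline{H}_z\underline{H}_{x^{-1}}$. The definition of
$\aaa$ therefore gives
\begin{equation}\label{eqgl}
\gl\theta_xL(w)\;\le\;2\aaa(w).
\end{equation}

Let $\lambda$ be an integral weight which is dominant for the dot action, with
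stabiliser $W_\lambda$. Denote by $w_0^\lambda$ the longest element of
$W_\lambda$ and by $X_\lambda$ the set of longest representatives of
$W/W_\lambda$. The translation functors $\ton:\cO_0\to\cO_\lambda$ and
$\tout:\cO_\lambda\to\cO_0$ are biadjoint. We have
$\ton L(x)\cong L(x\cdot\lambda)$ for $x\in X_\lambda$, and $\ton\tout$ is a
direct sum of copies of the identity functor. By \cite[Section~4.1]{CoM}, every
non-zero graded module $N$ in $\cO_\lambda$ satisfies
\begin{equation}\label{eqout}
\gl\tout N\;=\;\gl N+2\len(w_0^\lambda).
\end{equation}

We will also need the following standard consequence of Koszulity.

\begin{lemma}\label{lemext}
For $x\neq y$ in $W$ with $\len(x)\le\len(y)$, we have
\begin{displaymath}
\dim\Ext^2_\cO(L(x),L(y))\;=\;\sum_{z>x}\mu(x,z)\mu(z,y)\;-\;[v^2]h_{x,y},
\end{displaymath}
where $[v^2]$ denotes the coefficient of $v^2$.
\end{lemma}

\begin{proof}
The algebra of $\cO_0$ is quadratic, so the left-hand side counts the quadratic
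relations between the vertices $x$ and $y$. It is thus the number
$\sum_z\mu(x,z)\mu(z,y)$ of paths of length two, minus the multiplicity of
$L(y)$ in degree two of $P(x)$. That multiplicity is
\begin{displaymath}
[v^2]\sum_zh_{z,x}h_{z,y}\;=\;[v^2]h_{x,y}+\sum_{z<x}\mu(x,z)\mu(z,y).\qedhere
\end{displaymath}
\end{proof}

\subsection{Harish-Chandra bimodules and primitive ideals}\label{prelHC}

For this subsection, see \cite{BG} and \cite[Kapitel~6 and~7]{Ja}. Consider the
Harish-Chandra bimodules which have generalised trivial central character on
the left and are $U_0$-modules on the right. The functor
$-\otimes_{U_0}\Delta(e)$ is an equivalence from this category to $\cO_0$. It
sends $U_0$ to $\Delta(e)$ and commutes with projective functors, which act on
bimodules through the left action. The simple bimodule $\cL_w$ corresponding to
$L(w)$ has right annihilator
\begin{displaymath}
\cI_w\;:=\;\Ann_{U_0}L(w^{-1}).
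\end{displaymath}
By Duflo's theorem, every primitive ideal of $U_0$ is of this form. Moreover,
$\cI_w\subset\cI_x$ if and only if $x\le_Rw$.

If $M\in\cO_0$ corresponds to the bimodule $X$ and $\cI$ is an ideal of $U_0$,
we write $M\cI$ for the submodule of $M$ which corresponds to $X\cI$.

\section{The index of a primitive ideal}\label{secindex}

\subsection{Powers and filtrations}

For $w$ in a right cell $\RR$, we write $\cO^{\le w}$ for $\cO_0^\hR$. The
projective cover $P^{\le w}(e)=P^\hR(e)$ of $L(e)$ in this category is the
largest quotient of $\Delta(e)$ which belongs to it. Let $\cS(w)$ be the class
of all subquotients of modules $\theta L(w)$, where $\theta$ is a possibly
decomposable projective endofunctor of $\cO_0$.

\begin{definition}
The {\em index} $\ind(w)$ is the least $k\ge1$ for which
$\cI_w^k=\cI_w^{k+1}$.
\end{definition}

The index is finite, since the bimodule $U_0$ has finite length.

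\begin{proposition}\label{propindex}
For $w\in W$ and $k\ge1$, the following are equivalent:
\begin{enumerate}[$($a$)$]
\item $\ind(w)\le k$.
\item Every module in $\cO^{\le w}$ has a filtration with $k$ subquotients, all
in $\cS(w)$.
\item The module $P^{\le w}(e)$ has such a filtration.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{corconj}
Let $\fg=\fsl_n$ and let $d$ be the involution in the right cell $\RR$. The
following are equivalent:
\begin{enumerate}[$($a$)$]
\item $\cI_d^2=\cI_d$.
\item $D^\hR=P^\hR(e)$.
\item Every simple submodule of $P^\hR(e)$ has the form $L(x)$ with $x\in\RR$.
\end{enumerate}
\end{corollary}

Both statements rest on the next lemma.

\begin{lemma}\label{lemS}
The module $\Delta(e)/\Delta(e)\cI_w$ embeds into $\theta L(w)$ for some
projective functor $\theta$. A module $M\in\cO_0$ belongs to $\cS(w)$ if and
only if $M\cI_w=0$.
\end{lemma}

\begin{proof}
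Choose a finite dimensional subspace $E\subset\cL_w$ which is stable under the
adjoint action and generates $\cL_w$ as a left module. For dual bases $e_i$ and
$e_i^\ast$, the element $\sum_ie_i^\ast\otimes e_i$ of $E^\ast\otimes\cL_w$ is
invariant under the adjoint action. Hence
$u\mapsto\sum_ie_i^\ast\otimes e_iu$ is a bimodule map
$U_0\to E^\ast\otimes\cL_w$. Its kernel is the right annihilator of $E$, which
is $\cI_w$. This proves the first claim.

A Harish-Chandra bimodule killed by $\cI_w$ on the right is a quotient of
$E'\otimes U_0/\cI_w$, for some finite dimensional $\fg$-module $E'$. So
$M\cI_w=0$ implies $M\in\cS(w)$. The converse holds because $\cI_w$ kills every
bimodule $E'\otimes\cL_w$ on the right.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propindex}]
Set $\cI=\cI_w$ and $m=\ind(w)$. By Lemma~\ref{lemS}, a module $M$ has a
filtration as in the statement if and only if $M\cI^k=0$. A module belongs to
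$\cO^{\le w}$ if and only if $\cI$ kills its composition factors, that is, if
and only if $\cI^m$ kills the module. Consequently, $P^{\le w}(e)$ corresponds
to $U_0/\cI^m$, and each of the three conditions says that
$\cI^k\subset\cI^m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corconj}]
The space $\Hom(\Delta(e),\theta_xL(d))\cong\Hom(P(x^{-1}),L(d))$ is
one-dimensional for $x=d$ and zero otherwise. Therefore all non-zero maps from
$\Delta(e)$ to modules $\theta L(d)$ have the same kernel, and Lemma~\ref{lemS}
yields $D^\hR=\Delta(e)/\Delta(e)\cI_d$. This proves that (a) and (b) are
equivalent. For $x\in\RR$, the injective envelope of $L(x)$ in $\cO_0^\hR$ is
$\theta_xL(d)$, see \cite{MS1,MS2} and \cite[Section~2]{KaM}. Hence (b) implies
(c). For the same reason, (c) implies $P^\hR(e)\in\cS(d)$, which gives (a) by
Proposition~\ref{propindex}.
\end{proof}

\subsection{Applying translation functors}

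We will show that $\ind(w)>1$ by exhibiting a module of length three in
$\cO^{\le w}$ which is not in $\cS(w)$. It is detected on a wall, where the
translates of $L(w)$ have at most three layers.

\begin{theorem}\label{thmcrit}
Assume that $w,y_1,y_2\in X_\lambda$ satisfy the following conditions:
\begin{enumerate}[$($a$)$]
\item $\aaa(y_1)=\aaa(y_2)=\len(w_0^\lambda)$ and
$\aaa(w)=\len(w_0^\lambda)+1$;
\item $\mu(y_1,w)\neq0$ and $\mu(y_2,w)\neq0$;
\item $\Ext^2_\cO(L(y_1),L(y_2))=0$.
\end{enumerate}
Then $\cI_w^2\neq\cI_w$.
\end{theorem}

We prepare the proof with two observations on modules of length two.

\begin{lemma}\label{lemtwo}
Let $0\to L(y)\to E\to L(x)\to0$ be a non-split extension in $\cO_0$, with
$x\neq y$.
\begin{enumerate}[$($i$)$]
\item If $\aaa(y)<\aaa(x)$, then $y\le_Rx$.
\item If $x,y\in X_\lambda$, then the extension remains non-split after applying
$\ton$.
\end{enumerate}
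\end{lemma}

\begin{proof}
A map to $E$ is surjective as soon as its composition with $E\to L(x)$ is
non-zero.

If $\aaa(y)<\aaa(x)$, then \eqref{eqkill} and (K3) show that $\theta_{x^{-1}}$
kills $L(y)$, but not $L(x)$. The adjunction map
$\theta_x\theta_{x^{-1}}L(x)\cong\theta_x\theta_{x^{-1}}E\to E$ lifts the
non-zero adjunction map for $L(x)$, so it is surjective. Thus $L(y)$ is a
subquotient of $\theta_x\theta_{x^{-1}}L(x)$, proving claim~(i).

Now take $x,y\in X_\lambda$. A splitting $L(x\cdot\lambda)\to\ton E$ would be
adjoint to a surjection $\tout L(x\cdot\lambda)\to E$. Applying $\ton$, we would
find $L(y\cdot\lambda)$ as a subquotient of a direct sum of copies of
$L(x\cdot\lambda)$. This is impossible, proving claim~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcrit}]
By (b), there is a non-split extension $0\to L(y_2)\to E\to L(w)\to0$. By (c),
the map
\begin{displaymath}
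\Ext^1_\cO(L(y_1),E)\to\Ext^1_\cO(L(y_1),L(w))
\end{displaymath}
is surjective, and its target is non-zero by (b). Hence there is a module
$M\supset E$ such that $M/L(y_2)$ is a non-split extension of $L(y_1)$ by
$L(w)$. Lemma~\ref{lemtwo}(i) gives $M\in\cO^{\le w}$.

By Lemma~\ref{lemtwo}(ii), the module $\ton M$ has a composition series of
length three in which both subquotients of length two are non-split. It is
therefore uniserial, and
\begin{equation}\label{eqrad}
\rad^2\ton M\;\cong\;L(y_2\cdot\lambda).
\end{equation}

Suppose that $\ind(w)=1$. Then $M\in\cS(w)$ by Proposition~\ref{propindex}. So
$\ton M$ is a subquotient of $N=\theta L(w)$, for some projective functor
$\theta:\cO_0\to\cO_\lambda$. An indecomposable summand $\theta'$ of $\theta$
sends $\Delta(e)$ to the projective cover of some $L(x\cdot\lambda)$ with
$x\in X_\lambda$, and then $\tout\theta'\cong\theta_x$. If $\theta'L(w)\ne0$,
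equations \eqref{eqgl} and \eqref{eqout} give
\begin{displaymath}
\gl\theta'L(w)\;\le\;2\aaa(w)-2\len(w_0^\lambda)\;=\;2.
\end{displaymath}
Thus $\rad^3N=0$, which means that $\rad^2N$ lies in the socle of $N$. As
$\rad^2\ton M$ is a subquotient of $\rad^2N$, equation~\eqref{eqrad} yields an
embedding $\ton L(y_2)\hookrightarrow\theta L(w)$. By adjunction, $L(w)$ is a
quotient of the image of $L(y_2)$ under a projective functor. Hence
$w\le_Ry_2$, contradicting $\aaa(y_2)<\aaa(w)$.
\end{proof}

\section{Not all primitive ideals are idempotent}\label{secex}

\begin{theorem}\label{thmex}
We have $\cI_d^2\neq\cI_d$ in each of the following cases.
\begin{enumerate}[$($i$)$]
\item $\fg=\fsl_9$ and $d=s_2s_3s_2s_5s_6s_5$.
\item $\fg$ is of type $B_3$ or $C_3$, and $d$ is the product of the two
commuting simple reflections.
\end{enumerate}
\end{theorem}

\subsection{The case of $\fsl_9$}

\begin{proof}[Proof of Theorem~\ref{thmex}(i)]
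Consider the following permutations. Insertion tableaux are listed row by row.
\begin{displaymath}
\begin{array}{|c|c|c|c|c|}
\hline
 & \text{word} & \len & \text{tableau} & \aaa\\ \hline\hline
w & 4\,3\,1\,2\,7\,8\,6\,9\,5 & 11 & 12589\,/\,36\,/\,47 & 6\\ \hline
y_1 & 4\,3\,1\,6\,7\,8\,2\,9\,5 & 12 & 12589\,/\,367\,/\,4 & 5\\ \hline
y_2 & 7\,4\,1\,2\,6\,8\,3\,9\,5 & 14 & 12359\,/\,468\,/\,7 & 5\\ \hline
\end{array}
\end{displaymath}
The involution $d=143276589$ has the same insertion tableau as $w$, so
$\cI_d=\cI_w$. We check the conditions of Theorem~\ref{thmcrit} for
$W_\lambda=\langle s_1,s_2,s_6,s_8\rangle$.

All three words have descents in positions $1$, $2$, $6$ and $8$, so they belong
to $X_\lambda$. Since $\len(w_0^\lambda)=5$, condition~(a) holds.

The word $y_1$ arises from $w$ by exchanging the entries in positions $4$ and
$7$. It therefore covers $w$, and $\mu(y_1,w)=1$. The words $w$ and $y_2$ differ
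only in positions $1$, $2$, $5$ and $7$, where their entries are ordered as
$2143$ and $4231$, respectively. In $S_4$, each of
\begin{displaymath}
2341,\qquad 2413,\qquad 3142,\qquad 4123
\end{displaymath}
differs from $2143$ by a transposition and lies between $2143$ and $4231$. This
gives four reflections $t\in S_9$ with $w<wt\le y_2$, whereas
$\len(y_2)-\len(w)=3$. By the Carrell-Peterson criterion, see \cite{Ca}, there
would be exactly three such reflections if $h_{x,y_2}$ were a monomial for all
$w\le x\le y_2$. It is a monomial for $x>w$, because the length difference is
then at most two. Hence $h_{w,y_2}=v^3+\mu(w,y_2)v$ is not a monomial. This
proves condition~(b).

By Lemma~\ref{lemext}, condition~(c) follows if no $z>y_1$ satisfies
$\mu(y_1,z)\mu(z,y_2)\neq0$. Assume that there is such a $z$. The first four
entries of $y_1$ and $y_2$ form the sets $\{1,3,4,6\}$ and $\{1,2,4,7\}$, so
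$y_1\not\le y_2$. Therefore $z>y_2$, and $p:=z(1)$ is at least $7$. The letter
$p$ precedes $p-1$ in $z$, which means $s_{p-1}z<z$. On the other hand, the
letters $6,7,8,9$ appear in increasing order in $y_1$, so $s_{p-1}y_1>y_1$. Now
(K1) gives $z=s_{p-1}y_1$. But then $z(1)=4$, a contradiction.
\end{proof}

\subsection{The cases $B_3$ and $C_3$}

\begin{proof}[Proof of Theorem~\ref{thmex}(ii)]
Number the simple reflections such that $s_1s_2$ has order three and $s_2s_3$
has order four. We take
\begin{displaymath}
W_\lambda=\langle s_1\rangle,\qquad w=d=s_1s_3,\qquad y_1=s_1,\qquad
y_2=s_1s_2s_3s_2s_1.
\end{displaymath}
The element $y_2$ has a unique reduced expression, so condition~(a) of
Theorem~\ref{thmcrit} follows from (K3). We have
\begin{align*}
\underline{H}_{s_1}\underline{H}_{s_2s_3s_2}\underline{H}_{s_1}
\;=\;&(v^4+v^2)\underline{H}_{s_1}+(v^3+v)H_{s_3}\underline{H}_{s_1}\\
&+\sum_{s_2\le x\le s_2s_3s_2}v^{3-\len(x)}
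\big(H_{s_1xs_1}+vH_{s_1x}+vH_{xs_1}+v^2H_x\big).
\end{align*}
This element is self-dual, and all its coefficients except that of $H_{y_2}$ lie
in $v\mathbb{Z}[v]$. It is hence $\underline{H}_{y_2}$, and we read off
\begin{displaymath}
h_{s_1,y_2}=v^4+v^2,\qquad h_{w,y_2}=v^3+v,\qquad
h_{s_1s_2,y_2}=h_{s_2s_1,y_2}=v^3.
\end{displaymath}
As $w$ covers $y_1$, condition~(b) follows.

Finally, consider $z>s_1$ with $\mu(s_1,z)\mu(z,y_2)\neq0$. If $\len(z)>2$, then
(K1) shows that $s_1$ is the only left descent and the only right descent of
$z$. The six elements without left descents in $\{s_2,s_3\}$ are the prefixes of
$y_2$, so this forces $z=y_2$, which is excluded. Thus $\len(z)=2$, and the
formulas above give $z=w$. The right-hand side in Lemma~\ref{lemext} is
therefore $1-1=0$, which is condition~(c).
\end{proof}

\section{Almost all primitive ideals have large index}\label{seclevi}

\begin{theorem}\label{thmmain}
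{\hspace{2mm}}

\begin{enumerate}[$($i$)$]
\item If the Dynkin diagram of $\fg$ has a subdiagram of type $A_8$, $B_3$ or
$C_3$, then $U_0$ has a primitive ideal which is not idempotent.
\item For $\fg=\fsl_n$, there is a primitive ideal of index greater than $n/9$.
\item For $\fg=\fsl_n$, the proportion of primitive ideals of $U_0$ whose index
exceeds
\begin{displaymath}
\frac{\log n}{324\log\log n}
\end{displaymath}
tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Together with Corollary~\ref{corconj}, this settles the conjecture of
\cite{KaM}.

\begin{corollary}
For each $n\ge9$, there is a right cell $\RR\subset S_n$ for which
$D^\hR\neq P^\hR(e)$. The proportion of such cells tends to $1$ as $n\to\infty$.
For each of them, $P^\hR(e)$ has a simple submodule $L(x)$ with $x\notin\RR$.
\end{corollary}

\subsection{Restriction to Levi subalgebras}

Fix $J\subset S$. Let $\fa$ and $\fz$ be the derived algebra and the centre of
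the corresponding Levi subalgebra. Objects attached to $\fa$ are marked by a
subscript $J$. We factor each $x\in W$ as $x=x_Jx^J$, with $x_J\in W_J$ and
$x^J$ shortest in $W_Jx$.

The next statement transfers lower bounds on the index from $\fa$ to $\fg$. For
$K=S$, its hypothesis on $z$ is automatic. Elements of the form $uw_0^Jw_0$ were
used by K{\aa}hrstr\"om, see \cite{Ka}, for an analogous transfer of Kostant's
problem.

\begin{proposition}\label{proplevi}
Let $J\subset K\subset S$. Assume that $W_K$ contains every $z\in W$ which
satisfies $\aaa(z)\le\len(w_0^J)$ and has all its left and right descents in
$J$. If $u\in W_J$ and $w\in W$ are such that $w_K=uw_0^Jw_0^K$, then
\begin{displaymath}
\ind(w)\;\ge\;\ind_J(u).
\end{displaymath}
\end{proposition}

For $M\in\cO_0$, let $\Res M$ be the zero weight space of $\fz$ in $M$, viewed
as an $\fa$-module. The functor $\Res$ is exact. It sends $\Delta(e)$ to
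$\Delta_J(e)$, and it sends $L(x)$ to $L_J(x)$ if $x\in W_J$ and to zero
otherwise. The following lemma is a module-theoretic form of the restriction of
cells in \cite{BV}.

\begin{lemma}\label{lemres}
{\hspace{2mm}}

\begin{enumerate}[$($i$)$]
\item The functor $\Res$ maps $\cS(w)$ to $\cS_J(w_J)$.
\item Let $u\in W_J$ and let $N$ be a quotient of $\Delta(e)$ with
$\Res N\in\cO_J^{\le u}$. Then every composition factor $L(z)$ of $N$ satisfies
$z_J\le_Ru$ in $W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\fa$-modules $A$ and $B$, write $A\preceq B$ if $A$ is a subquotient of
$E\otimes B$ for a finite dimensional $\fa$-module $E$. This relation is
transitive. By the PBW theorem, each $\fz$-weight space $A$ of a highest weight
$\fg$-module satisfies $A\preceq B$, where $B$ is the highest $\fz$-weight
space.

The highest $\fz$-weight space $B_x$ of $L(x)$ is the simple $\fa$-module with
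highest weight $x_J\cdot(x^J\cdot0)$. The weight $x^J\cdot0$ is dominant,
integral and regular for $\fa$. The translation principle therefore gives
$B_x\preceq L_J(x_J)\preceq B_x$.

If $M\in\cS(w)$, then $M$ is a subquotient of $V\otimes L(w)$ with $V$ finite
dimensional. Only finitely many $\fz$-weight spaces of $L(w)$ contribute to the
zero weight space of this tensor product. Hence
$\Res M\preceq B_w\preceq L_J(w_J)$, proving claim~(i). In the situation of
claim~(ii), we have $L_J(z_J)\preceq B_z\preceq\Res N$. So
$L_J(z_J)\preceq L_J(x)$ for some composition factor $L_J(x)$ of $\Res N$, and
then $z_J\le_Rx\le_Ru$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplevi}]
Set $c=\len(w_0^J)$. Parabolic induction of $P_J^{\le u}(e)$, with $\fz$ acting
by zero, gives a quotient $N'$ of $\Delta(e)$ with
$\Res N'\cong P_J^{\le u}(e)$. Consider the submodule
\begin{displaymath}
Y\;=\;\Delta(e)_{>c}+\sum_{s\in S\setminus J}\Delta(s)\;\subset\;\Delta(e),
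\end{displaymath}
where the first term is the part of $\Delta(e)$ in degrees greater than $c$. For
$x\in W_J$, the module $L(x)$ occurs in $\Delta(e)$ only in degrees at most
$\len(x)\le c$, and it does not occur in $\Delta(s)$ for $s\notin J$. Thus
$\Res Y=0$. Let $N$ be the quotient of $N'$ by the image of $Y$. We still have
$\Res N\cong P_J^{\le u}(e)$.

We claim that $N\in\cO^{\le w}$. Let $L(z)$ be a composition factor of $N$. It
occurs in $\Delta(e)$ in some degree at most $c$, so $\aaa(z)\le c$ by (K3). For
$s\notin J$, it is also a composition factor of $\Delta(e)/\Delta(s)$. This is a
parabolic Verma module, whence $sz>z$, and it is killed by $\theta_s$, whence
$zs>z$. The hypothesis now gives $z\in W_K$. Lemma~\ref{lemres}(ii) gives
$z_J\le_Ru$ in $W_J$. Using (K2), we obtain
\begin{displaymath}
z\;=\;z_Jz^J\;\le_R\;z_Jw_0^Jw_0^K\;\le_R\;uw_0^Jw_0^K\;=\;w_K\;\le_R\;w.
\end{displaymath}
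Here the first inequality holds because $z^J$ is a prefix of $w_0^Jw_0^K$. The
second follows by reversing the order twice, first in $W_J$ and then in $W_K$.
This proves the claim.

By Proposition~\ref{propindex}, the module $N$ has a filtration with $\ind(w)$
subquotients in $\cS(w)$. Since $w_J=u$, Lemma~\ref{lemres}(i) turns it into a
filtration of $P_J^{\le u}(e)$ with $\ind(w)$ subquotients in $\cS_J(u)$.
Proposition~\ref{propindex}, applied to $\fa$, gives $\ind_J(u)\le\ind(w)$.
\end{proof}

\subsection{Consecutive patterns}

In type $A$, the set $K$ in Proposition~\ref{proplevi} can be chosen of a size
which does not depend on the rank.

\begin{lemma}\label{lemspread}
Assume that all left and right descents of $z\in S_n$ belong to
$\{s_i\mid a<i<b\}$. Then $z(i)=i$ whenever $i\le a-\aaa(z)$ or $i>b+\aaa(z)$.
\end{lemma}

\begin{proof}
Let $r$ be the number of $i\le b$ with $z(i)>b$. It is also the number of $i>b$
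with $z(i)\le b$. Both $z$ and $z^{-1}$ are increasing on $\{b+1,\dots,n\}$. So
the positions $i>b$ with $z(i)\le b$ are $b+1,\dots,b+r$, and the values $j>b$
with $z^{-1}(j)\le b$ are $b+1,\dots,b+r$ as well. It follows that $z$ preserves
$\{b+r+1,\dots,n\}$, and hence fixes it pointwise.

The word $z$ contains $r$ pairwise disjoint inversions, so its increasing
subwords have length at most $n-r$. Its insertion tableau thus has at least $r$
boxes below the first row, and $r\le\aaa(z)$ by (K4). The argument for small $i$
is symmetric.
\end{proof}

The counting argument in the proof of claim~(iii) below follows the one which
Creedon and Mazorchuk used for Kostant's problem in \cite{CrM}.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Claim~(i) follows from Theorem~\ref{thmex} and Proposition~\ref{proplevi} with
$K=S$.

Next, let $J$ be of type $A_8\times\dots\times A_8$, with $k$ factors, and let
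$u=(d,\dots,d)\in W_J$, with $d$ as in Theorem~\ref{thmex}(i). Write $B$ for the
algebra $U_0$ of $\fsl_9$. The primitive ideal of $B^{\otimes k}$ attached to
$u$ is generated by the $k$ copies of $\cI_d$. Consider its image in
$(B/\cI_d^2)^{\otimes k}$. The $k$-th power of this image is
$(\cI_d/\cI_d^2)^{\otimes k}\neq0$, while the next power is zero. Therefore
\begin{equation}\label{eqprod}
\ind_J(u)\;\ge\;k+1.
\end{equation}
Claim~(ii) follows by taking $k=\lfloor n/9\rfloor$ and $K=S$ in
Proposition~\ref{proplevi}.

For claim~(iii), assume that $n$ is large and set
\begin{displaymath}
k=\left\lfloor\frac{\log n}{324\log\log n}\right\rfloor,\qquad m=81k,\qquad
t=\lfloor n^{1/3}\rfloor,\qquad N=tm.
\end{displaymath}
Then $m!\le m^m\le n^{1/4}$ and $N=o(\sqrt n)$. Cut $\{1,\dots,N\}$ into $t$
intervals of size $m$. For such an interval $C$, let $W_K$ be the symmetric
group of $C$, and let $W_J\cong S_9^{\,k}$ act on the middle $9k$ letters of
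$C$. There remain $36k=\len(w_0^J)$ letters on either side. By
Lemma~\ref{lemspread}, the pair $J\subset K$ satisfies the hypothesis of
Proposition~\ref{proplevi}. The element $w_K$ records the relative order of the
numbers $w^{-1}(i)$, for $i\in C$. By \eqref{eqprod}, one of the $m!$ possible
relative orders therefore guarantees $\ind(w)\ge k+1$.

Primitive ideals correspond bijectively to involutions, so let $w$ be a
uniformly chosen involution in $S_n$. For $j\neq i$, the probability that
$w(i)=j$ is at most $1/(n-1)$, by symmetry. The probability that $w(i)=i$ is
$1/r_n$, where $r_n$ is the ratio of the numbers of involutions in $S_n$ and
$S_{n-1}$. From $r_n=1+(n-1)/r_{n-1}$ one gets $\sqrt n\le r_n\le\sqrt n+1$ by
induction. Hence the event
\begin{equation}\label{eqevent}
w(i)>N\qquad\text{for all}\quad i\le N
\end{equation}
fails with probability at most $N/\sqrt n+N^2/(n-1)$, which tends to zero.

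Conjugation by $S_N$ preserves the set of involutions satisfying
\eqref{eqevent}, and permutes their entries $w(1),\dots,w(N)$ arbitrarily. So,
conditionally on \eqref{eqevent}, the relative orders on our $t$ intervals are
independent and uniform. The conditional probability that $\ind(w)\le k$ is thus
at most
\begin{displaymath}
(1-1/m!)^t\;\le\;\exp(-tn^{-1/4}),
\end{displaymath}
which also tends to zero. This proves claim~(iii).
\end{proof}

\section{Injective modules of infinite projective dimension}\label{secgor}

In this section $\fg=\fsl_n$ and $\RR$ is the right cell of a simple reflection
$s_k$. All extension groups and projective dimensions are taken in $\cO_0^\hR$.
The injective envelope of $L(e)$ in this category is denoted by $I^\hR(e)$.

\begin{theorem}\label{thmgor}
Assume that $2\le k\le n-2$.
\begin{enumerate}[$($i$)$]
\item If $n\ge5$, then $I^\hR(e)$ has infinite projective dimension.
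\item The finitistic dimension of $\cO_0^\hR$ equals $3$.
\end{enumerate}
\end{theorem}

For $n=4$, claim~(ii) is contained in \cite[Section~4.2]{CoM}. For $k=1$ and
$k=n-1$ the cell is parabolic, and the global dimension is $2(n-1)$ by
\cite[Section~5.2]{CoM}. All these right cells lie in the same two-sided cell.

We have $\RR=\{x_1,\dots,x_{n-1}\}$, where $x_j=s_k\cdots s_j$ is the product
along the path from $k$ to $j$ in the Dynkin diagram. The simple objects of
$\cO_0^\hR$ are $L_e=L(e)$ and $L_j=L(x_j)$. Denote their projective covers by
$P_e$ and $P_j$, and set $L_j=P_j=0$ for $j\in\{0,n\}$.

\begin{lemma}\label{lemproj}
The module $P_e$ has graded layers $L_e$ and $L_k$. For $1\le j\le n-1$, the
module $P_j$ is self-dual, hence injective, and has graded layers
\begin{displaymath}
L_j,\qquad L_{j-1}\oplus L_{j+1}\oplus L_e^{\oplus\delta_{jk}},\qquad L_j.
\end{displaymath}
\end{lemma}

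\begin{proof}
For a simple reflection $t\neq s_k$, the top of $\Delta(t)$ is not in
$\cO_0^\hR$. So $P_e$ is a quotient of $\Delta(e)/\Delta(t)$ and is killed by
$\theta_t$. Only $L_e$ and $L_k$ can therefore occur in $P_e$. Each of them has
multiplicity one in $\Delta(e)$, and $\mu(e,s_k)=1$. This describes $P_e$.

It is well known that $\theta_{s_j}L_j$ is self-dual and has three graded
layers. Its top and socle are $L_j$, and the middle layer contains $L(z)$ with
multiplicity $\mu(z,x_j)$, for those $z$ with $zs_j>z$. All composition factors
belong to $\cO_0^\hR$. As the $x_j$ are products of distinct simple reflections,
$\mu$ on $\RR\cup\{e\}$ is non-zero only on Bruhat covers. Hence
$\theta_{s_j}L_j$ has the displayed layers.

By adjunction, we have
$P_j\cong\theta_{x_j}P_e\cong\theta_{s_j}\cdots\theta_{s_k}P_e$. Inductively, at
each step of this composition exactly one composition factor survives. Thus
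$P_j\cong\theta_{s_j}L_j$.
\end{proof}

\begin{lemma}\label{lemres3}
For $2\le k\le n-2$, the minimal projective resolution of $I^\hR(e)$ starts with
\begin{displaymath}
Q\to P_{k-2}\oplus P_k\oplus P_{k+2}\to P_{k-1}\oplus P_{k+1}\to P_k\to
I^\hR(e)\to0,
\end{displaymath}
where $P_e$ is a summand of $Q$. Consequently, $\Ext^i(L_e,P_e)$ vanishes for
$i\le2$ and is non-zero for $i=3$.
\end{lemma}

\begin{proof}
The module $I^\hR(e)$ is dual to $P_e$, so its projective cover is $P_k$. The
first syzygy has top $L_{k-1}\oplus L_{k+1}$ and simple socle $L_k$. The second
syzygy then has layers $L_{k-2}\oplus L_k\oplus L_{k+2}$ and
$L_{k-1}\oplus L_{k+1}$. Its copy of $L_k$ has non-zero components in both
$P_{k-1}$ and $P_{k+1}$, so it generates the whole second layer. This gives the
third term. The copy of $L_e$ in that term lies in the lowest degree of the
third syzygy, and hence in its top. The last statement follows from
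$\Ext^i(L_e,P_e)\cong\Ext^i(I^\hR(e),L_e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgor}]
Suppose that $I^\hR(e)$ has finite projective dimension. In the graded
Grothendieck group we can then write
\begin{displaymath}
[L_e]+v^{-1}[L_k]\;=\;c_e[P_e]+\sum_{j=1}^{n-1}c_j[P_j],\qquad\text{with}\quad
c_e,c_j\in\mathbb{Z}[v,v^{-1}].
\end{displaymath}
Let $Z$ be the tridiagonal matrix of size $n-1$ with $1+v^2$ on the diagonal and
$v$ next to it. Let $\epsilon_k$ be the $k$-th unit vector and set $c=(c_j)$.
Lemma~\ref{lemproj} turns the above equality into
\begin{displaymath}
c_e+vc_k=1,\qquad Zc=(v^{-1}-vc_e)\epsilon_k.
\end{displaymath}
Set $[m]=1+v^2+\dots+v^{2m-2}$. The matrix of the same form as $Z$ and of size
$m-1$ has determinant $[m]$, so $(Z^{-1})_{kk}=[k][n-k]/[n]$. Eliminating $c_e$,
we arrive at
\begin{displaymath}
\big([n]-v^2[k][n-k]\big)\,c_k\;=\;(v^{-1}-v)[k][n-k].
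\end{displaymath}
The first factor on the left equals $1$ at $v=0$. At $v=1$ it equals $n-k(n-k)$,
which is negative for $n\ge5$. So it vanishes somewhere in the interval $(0,1)$,
where the right-hand side is positive. This contradiction proves claim~(i).

Dualising Lemma~\ref{lemres3} gives an exact sequence
\begin{displaymath}
0\to P_e\to P_k\to P_{k-1}\oplus P_{k+1}\to P_{k-2}\oplus P_k\oplus P_{k+2}\to
C\to0.
\end{displaymath}
Its first map does not split, so $\pd C=3$.

For the upper bound we imitate the proof of the Auslander-Buchsbaum formula.
Assume that a module $X$ has a minimal projective resolution $Q_\bullet$ of
finite length $p\ge4$, with syzygies $\Omega^iX$. By minimality, $Q_p$ has no
injective summand, so it is a non-zero sum of copies of $P_e$. As
$\End(P_e)=\mathbb{C}$, minimality also shows that $Q_p\to Q_{p-1}$ factors
through an injective module. It hence induces the zero map on
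$\Ext^3(L_e,Q_p)\neq0$. The long exact sequence then gives
$\Ext^2(L_e,\Omega^{p-1}X)\neq0$.

By Lemmata~\ref{lemproj} and~\ref{lemres3}, the functors $\Ext^i(L_e,-)$ with
$i\le2$ vanish on all projective modules. Therefore
\begin{displaymath}
\Hom(L_e,\Omega^{p-3}X)\;\cong\;\Ext^1(L_e,\Omega^{p-2}X)\;\cong\;
\Ext^2(L_e,\Omega^{p-1}X)\;\neq\;0.
\end{displaymath}
This is impossible, because $\Omega^{p-3}X$ is a submodule of a projective
module. Claim~(ii) follows.
\end{proof}

\section{Open questions}\label{secopen}

Our methods leave the following problems undecided.
\begin{enumerate}[(I)]
\item Are all primitive ideals of $U_0$ idempotent for $\fsl_n$ with $n\le8$?
What happens in types $D_4,\dots,D_8$ and in type $E$?
\item How fast do the largest and the typical index grow for $\fsl_n$?
\item Does a positive answer to Kostant's problem for $L(d)$ imply
$\cI_d^2=\cI_d$?
\item For which right cells does $I^\hR(e)$ have finite projective dimension? Is
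the finitistic dimension of $\cO_0^\hR$ always finite?
\end{enumerate}

\end{document}
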